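\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage{hyperref}

\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\db}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Setup}
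\numberwithin{equation}{section}

\begin{document}

\title{K\"ahler foliations on varieties of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a regular transversely K\"ahler foliation on a complex projective manifold of general type is never transversely Fano or Calabi--Yau. It has a transverse metric of negative Ricci curvature if all its leaves are Zariski dense, and it is transversely of general type if its codimension is at most $2$. These are analogues of Viehweg's hyperbolicity for foliations with non-compact leaves. They follow from an Arakelov inequality valid for all K\"ahler foliations.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Let $X$ be a complex projective manifold of general type. If $X\to Y$ is a smooth surjective morphism, then $Y$ is of general type. This is a form of Viehweg's hyperbolicity conjecture, now a theorem (see \cite{CP19}, \cite{PS17} and \cite{Park}). By a theorem of Popa and Schnell \cite{PS14}, every holomorphic $1$-form on $X$ has a zero. Both results restrict the regular foliations on $X$ that carry a holonomy invariant transverse K\"ahler form $\chi$, called \emph{K\"ahler foliations}. The first deals with compact leaves, and the second with foliations defined by $1$-forms.

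This raises the question whether the space of leaves of an arbitrary K\"ahler foliation on $X$ is negatively curved. Let $\sN$ denote the normal bundle. We say that the foliation is \emph{transversely of general type} if $c_1(\sN^*)-\ep[\chi]$ is pseudo-effective for some $\ep>0$. Our main result excludes non-negative curvature in every codimension, and settles the question for foliations with Zariski dense leaves and for foliations of codimension at most $2$.

\begin{thm}\label{thm:main}
Let $X$ be a complex projective manifold of dimension $n$, and let $\sF\subset T_X$ be a K\"ahler foliation of codimension $1\le q\le n-1$ with normal bundle $\sN$. Suppose that $K_X$ or $K_\sF$ is big. Then the following holds.
\begin{enumerate}
\item The line bundle $\det\sN$ is not nef. In particular, $\sF$ has no transverse K\"ahler metric of non-negative Ricci curvature.
\item If every leaf is Zariski dense, then $\sF$ has a transverse K\"ahler metric of negative Ricci curvature.
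\item If $q\le 2$, then $\sF$ is transversely of general type. The same is true for any $q$ if every irreducible invariant subvariety of codimension at least $2$ is a leaf, or if $\det\sN^*$ is nef.
\end{enumerate}
\end{thm}

The tautological foliations on compact irreducible quotients of products of bounded symmetric domains satisfy the assumptions of (2). We also settle the question when the holonomy comes from a compact group acting on a projective manifold. For trivial $\rho$, the next statement is the theorem on smooth morphisms recalled above.

\begin{thm}\label{thm:equivariant}
Let $X$ and $Y$ be complex projective manifolds with $0<\dim Y<\dim X$, and let $\rho\colon\pi_1(X)\to\Aut(Y)$ be a representation with relatively compact image. Let $f\colon\widetilde X\to Y$ be a $\rho$-equivariant holomorphic submersion from the universal cover of $X$, and let $\sF$ be the induced foliation on $X$. Suppose that $K_X$ or $K_\sF$ is big. Then $Y$ is of general type. In particular, $\rho$ has finite image.
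\end{thm}

We do not know whether the conclusion of Theorem \ref{thm:main} (3) holds for every K\"ahler foliation of codimension at least $3$ on a manifold of general type (see Remark \ref{rem:general}). Without a transverse metric, it fails already in codimension $2$ (see Remark \ref{rem:sharp}).

Both theorems are deduced from the following inequality of Arakelov type. A class in $H^{1,1}(X,\mathbb R)$ is called \emph{basic} if it contains a smooth form that is locally pulled back from the space of leaves.

\begin{thm}\label{thm:arakelov}
Let $(X,\omega)$ be a compact K\"ahler manifold, and let $\sF$ be a K\"ahler foliation of rank $r\ge1$ and codimension $q\ge1$. Let $\eta$, $\theta$ and $P$ be basic classes. Suppose that $c_1(K_\sF)-\eta$ is big, that $\theta$ and $P$ are nef, and that $c_1(\sN^*)+\theta$ is pseudo-effective. Then
$$\eta\cdot P^{q-1}\cdot[\omega]^r\le r\,\big(c_1(\sN^*)+\theta\big)\cdot P^{q-1}\cdot[\omega]^r.$$
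\end{thm}

\subsection*{Previous results}
Smooth families over curves were treated by Migliorini \cite{Mig95}, Kov\'acs \cite{Kov00}, and Viehweg and Zuo \cite{VZ01}. Over bases of higher dimension, the proofs in \cite{CP19} and \cite{PS17} rest on variations of Hodge structure attached to the fibers, which are not available when the leaves are not compact. Zeros of $1$-forms were studied by Zhang \cite{Zha97} and by Hacon and Kov\'acs \cite{HK05} before \cite{PS14}. Koziarz and Mok \cite{KM10} obtained results on equivariant submersions from the ball to the spaces of constant holomorphic curvature.

Brunella \cite{Bru97} proved that a regular foliation on a surface of general type has pseudo-effective conormal bundle. Minimal models of regular codimension $1$ foliations of general type were recently constructed by Cascini and Spicer \cite{CS26}. In higher codimension, Touzet \cite{Tou10} and Claudon and Touzet \cite{CT} described K\"ahler foliations under negativity assumptions on the transverse Ricci curvature. Theorem \ref{thm:main} (2) shows that such an assumption is automatic for foliations with Zariski dense leaves on manifolds of general type.

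We borrow several ideas. Zhang \cite{Zha97} and Kov\'acs \cite{Kov00} combined Koszul type resolutions with the Akizuki--Nakano vanishing theorem. We do so on $X$ itself, for metrics that are very large in the transverse directions. The use of Yau's theorem to bound the Ricci curvature on average goes back to Enoki \cite{Eno88}; see also \cite{Gue16}. Lowering a pseudo-effective threshold is the strategy of \cite{CP19}, and our orthogonality argument is modeled on \cite{BDPP13}.

\subsection*{Structure of the paper}
Section \ref{sec:notation} fixes notation and states the results we quote. Section \ref{sec:preparation} constructs potentials that are constant along the leaves. Section \ref{sec:vanishing} contains the vanishing argument, from which Theorem \ref{thm:arakelov} is derived in Section \ref{sec:arakelov}. In Section \ref{sec:zariski} we study Zariski decompositions of basic classes. Theorems \ref{thm:main} and \ref{thm:equivariant} are proved in Section \ref{sec:proof}.

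\section{Notation, conventions, and known results}\label{sec:notation}

\subsection{Conventions}
Manifolds are complex and connected. We set $dd^c=\frac{i}{2\pi}\partial\db$. The curvature of a hermitian bundle $\sE$ is normalized as $c(\sE)=\frac{i}{2\pi}\Theta(\sE)$. If $\theta$ is a smooth closed real $(1,1)$-form, a function $\psi$ is \emph{$\theta$-psh} if it is quasi-plurisubharmonic and $\theta+dd^c\psi\ge0$.

\subsection{Positivity of $(1,1)$-classes}\label{subsec:positivity}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, and let $\alpha\in H^{1,1}(X,\mathbb R)$.

\begin{thm}[{\cite[Theorem 3.2 and Proposition 3.3]{DP04}}]\label{thm:DP}
\
\begin{enumerate}
\item If $\alpha$ is big, then it contains a K\"ahler current with analytic singularities.
\item Suppose that $\alpha$ contains a closed positive current $T$, and that $\alpha$ is nef on every irreducible component of the analytic sets $\{x\mid \nu(T,x)\ge c\}$, $c>0$, where $\nu$ denotes the Lelong number. Then $\alpha$ is nef.
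\end{enumerate}
\end{thm}

The volume $\vol(\alpha)$ is the supremum of $\int_XT_{\rm ac}^n$ over the closed positive currents $T\in\alpha$, and is $0$ if there is none. It does not decrease when a pseudo-effective class is added, and it equals $\alpha^n$ if $\alpha$ is nef (see \cite{Bou02}).

\begin{thm}[{\cite{WN19}}]\label{thm:morse}
If $X$ is projective and $\alpha$ and $\gamma$ are nef, then $\vol(\alpha-\gamma)\ge\alpha^n-n\,\alpha^{n-1}\cdot\gamma$.
\end{thm}

Next we recall the divisorial Zariski decomposition from \cite[Section 3]{Bou04}. Suppose that $\alpha$ is pseudo-effective. For a prime divisor $D$, let $m_D(\alpha)$ be the infimum of the generic Lelong numbers along $D$ of the closed positive currents in $\alpha$. It is attained by any current with minimal singularities. Set
$$\sigma_D(\alpha):=\sup_{\ep>0}m_D(\alpha+\ep[\omega])\le m_D(\alpha),\qquad N(\alpha):=\sum_D\sigma_D(\alpha)D,\qquad Z(\alpha):=\alpha-[N(\alpha)].$$
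The sum is finite. The class $Z(\alpha)$ is pseudo-effective, and $\sigma_D(Z(\alpha))=0$ for every $D$. If $\gamma$ is nef, then $N(\alpha+\gamma)\le N(\alpha)$.

\subsection{K\"ahler foliations}
A \emph{regular foliation} is an involutive holomorphic subbundle $\sF\subset T_X$. Its normal bundle is $\sN:=T_X/\sF$, and its canonical bundle is $K_\sF:=\det\sF^*$. A form is \emph{basic} if it is locally the pull-back of a form by a submersion defining $\sF$. A function is basic if it is constant on the leaves, and a subvariety is \emph{invariant} if it is a union of leaves.

\begin{defn}
A \emph{transverse K\"ahler form} is a smooth closed semipositive basic $(1,1)$-form $\chi$ with kernel $\sF$. A \emph{K\"ahler foliation} is a regular foliation that admits one.
\end{defn}

The form $\chi$ induces a hermitian metric on $\sN$ with basic curvature. We set $\Ric\chi:=c(\det\sN)$. If $\alpha$ is a basic $(1,1)$-form and $q$ is the codimension, its trace is defined by $(\tr_\chi\alpha)\,\chi^q=q\,\alpha\wedge\chi^{q-1}$. Since $\chi$ is closed, $\tr_\chi c(\sN)$ is the endomorphism of $\sN$ associated with $\Ric\chi$.

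\subsection{The standard setting}

\begin{setup}\label{setup}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$. Let $\sF$ be a K\"ahler foliation of rank $r\ge1$ and codimension $q\ge1$, with transverse K\"ahler form $\chi$. Set $h:=[\chi]$ and $\kappa:=c_1(\sN^*)=-[\Ric\chi]$. For basic classes $\alpha_1,\dots,\alpha_q$, write
$$\la\alpha_1\cdots\alpha_q\ra:=\alpha_1\cdots\alpha_q\cdot[\omega]^r.$$
\end{setup}

A product of $q+1$ basic classes vanishes, and $\la h^q\ra>0$. In particular $\chi^q$ is not the differential of a basic form, that is, $\sF$ is homologically orientable. Therefore the basic Hodge theory and the transverse Calabi--Yau theorem of El Kacimi-Alaoui apply. We use them in the following form.

\begin{thm}[{\cite[Section 3]{EKA90}}]\label{thm:EKA}
In Setup \ref{setup}, let $g$ be a smooth real basic function.
\begin{enumerate}
\item If $\int_Xg\,\chi^q\wedge\omega^r=0$, then $g=\tr_\chi dd^cu$ for some smooth real basic function $u$.
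\item There exist a smooth real basic function $\phi$ and a constant $c>0$ such that $\chi':=\chi+dd^c\phi$ is a transverse K\"ahler form with $\chi'^q=c\,e^g\chi^q$. In particular, $\Ric\chi'=\Ric\chi-dd^cg$.
\end{enumerate}
\end{thm}

\section{Preparations for the proof of Theorem \ref{thm:main}}\label{sec:preparation}

Throughout this section we work in Setup \ref{setup}.

\subsection{Transverse balls}
Choose finitely many foliated charts $U_i\cong\Delta_i\times T_i$, where $\Delta_i\subset\mathbb C^r$ and $T_i\subset\mathbb C^q$ are polydiscs and $\sF$ is defined by the projection $p_i\colon U_i\to T_i$. Choose them so that smaller products $U_i'=\Delta_i'\times T_i'\Subset U_i$ still cover $X$. The form $\chi$ induces a K\"ahler metric on each $T_i$.

For $x\in U_i'$, let $B_i(x)\subset T_i$ be the geodesic ball with center $p_i(x)$ and radius $\ell$. By compactness, we can fix $\ell>0$ so small that the following holds. These balls are convex normal neighborhoods contained in a fixed compact subset of $T_i$. If $x\in U_i'\cap U_j'$, the transition map gives a holomorphic isometry $B_i(x)\to B_j(x)$ that sends each plaque to a plaque of the same leaf.

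Composing transition maps along a path in a leaf, we obtain a holomorphic isometry
\begin{equation}\label{eq:holonomy}
B_i(x)\longrightarrow B_j(x')
\end{equation}
for any two points $x\in U_i'$ and $x'\in U_j'$ of that leaf. It preserves centers, leaves, and basic forms. Hence a function is basic as soon as its value at $x$ is defined intrinsically from basic data on $B_i(x)$.

\subsection{Regularization}

\begin{lemma}\label{lemma:smoothing}
Let $\theta$ be a smooth closed real basic $(1,1)$-form, and let $\psi$ be a basic $\theta$-psh function. For small $\ep>0$, there exist smooth basic functions $\psi_\ep$ and continuous functions $\lambda_\ep\ge0$ with the following properties.
\begin{enumerate}
\item The $\psi_\ep$ are uniformly bounded from above and converge pointwise to $\psi$.
\item We have $\theta+dd^c\psi_\ep\ge-\lambda_\ep\chi$.
\item The $\lambda_\ep$ are uniformly bounded, and converge to $0$ uniformly on $\{\psi\ge-M\}$ for every $M$.
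\end{enumerate}
\end{lemma}

\begin{proof}
We use Demailly's regularization on K\"ahler manifolds \cite[Section 8 and Th\'eor\`eme 9.1]{Dem82}. Near $\overline{T_i'}$, set
\begin{equation}\label{eq:convolution}
\psi_\ep(y):=\int_{T_yT_i}\psi(\exp_y(\ep\xi))\,k(|\xi|^2)\,d\xi,
\end{equation}
where $k$ is the compactly supported kernel of mass $1$ used there. By that result, $\psi_\ep$ is smooth and satisfies (1). Moreover, $\theta+dd^c\psi_\ep\ge-\lambda_{i,\ep}\chi$ on $\overline{T_i'}$, where the $\lambda_{i,\ep}\ge0$ are continuous, decrease as $\ep\downarrow0$, and tend to $0$ wherever the Lelong number of $\psi$ vanishes.

Formula \eqref{eq:convolution} is intrinsic, so it defines a basic function on $X$. Let $\lambda_\ep$ be the smallest non-negative function satisfying (2). The set $\{\psi\ge-M\}$ is compact, and the Lelong numbers of $\psi$ vanish on it. Thus (3) follows from Dini's theorem applied to the $\lambda_{i,\ep}$.
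\end{proof}

Formula \eqref{eq:convolution} also shows that a continuous basic function is a uniform limit of smooth basic functions.

\subsection{Envelopes along the leaves}

\begin{lemma}\label{lemma:envelope}
There is a constant $C>0$ with the following property. Let $\theta$ be a smooth closed real basic $(1,1)$-form, let $\ep\ge0$, and let $\phi$ be a $(\theta+\ep\omega)$-psh function. Then there is a basic $(\theta+C\ep\chi)$-psh function $\psi\ge\phi$.
\end{lemma}

\begin{proof}
Choose $C$ such that $\omega\le C\chi$ on every slice $\{z\}\times B_j(x')$ with $z\in\Delta_j'$ and $x'\in U_j'$. Let $\psi_0(x)$ be the supremum of $\phi$ on the leaf through $x$.

Let $B\subset T_i'$ be a connected open set of diameter less than $\ell$. Consider all functions $y\mapsto\phi(z,g(y))$ on $B$, where $z\in\Delta_j'$ and $g\colon B_i(x)\to B_j(x')$ is a map \eqref{eq:holonomy} with $p_i(x)\in B$. Each of them is $(\theta+C\ep\chi)$-psh or identically $-\infty$. They are uniformly bounded from above, and their supremum is $\psi_0|_B$. The upper semicontinuous regularization $\psi$ of $\psi_0$ therefore has the required properties.
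\end{proof}

\begin{cor}\label{cor:basic}
Let $\theta$ be a smooth closed real basic $(1,1)$-form.
\begin{enumerate}
\item If $[\theta]$ is pseudo-effective, there is a basic $\theta$-psh function with minimal singularities.
\item If $[\theta]$ is nef and $\ep>0$, there is a smooth basic function $u$ such that $\theta+\ep\chi+dd^cu$ is a transverse K\"ahler form.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Lemma \ref{lemma:envelope} with $\ep=0$ to a potential with minimal singularities. For (2), apply it to a smooth $(\theta+\frac{\ep}{2C}\omega)$-psh function. This gives a bounded basic $(\theta+\frac\ep2\chi)$-psh function, which we smooth using Lemma \ref{lemma:smoothing}.
\end{proof}

\subsection{Invariant divisors}

\begin{lemma}\label{lemma:divisor}
The class of an invariant prime divisor $D$ is basic.
\end{lemma}

\begin{proof}
In $U_i$, the divisor $D$ is defined by a holomorphic function $f$ on $T_i$. Let $b_w$ be the Bergman kernel, restricted to the diagonal, of the space of square integrable holomorphic functions on the geodesic ball $B(w,\ell/2)$ that vanish along $D$. Let $k\ge0$ be a smooth function with $k(0)>0$ that vanishes on $[\ell^2/16,\infty)$. For $y\in T_i'$, set
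$$b(y):=\int k\big(d(y,w)^2\big)\,b_w(y)\,\chi^q(w).$$
The integrand is measurable, because $b_w(y)$ is upper semicontinuous in $w$ by Montel's theorem. The definition is intrinsic, so $b$ is a basic function on $X$.

The quotient $b_w/|f|^2$ is the Bergman kernel of $B(w,\ell/2)$ for the measure $|f|^2\chi^q$, and hence is smooth and positive. If $d(y_0,w)<\ell/3$, it is dominated near $y_0$ by the corresponding kernel of $B(y_0,\ell/6)$. By the Cauchy estimates, its derivatives near $y_0$ are then bounded uniformly in $w$. Thus $b/|f|^2$ is smooth and positive. By the Poincar\'e--Lelong formula, $[D]-dd^c\log b$ is a smooth closed basic form.
\end{proof}

\section{A vanishing argument}\label{sec:vanishing}

In this section we show that positivity of $K_\sF$ forces every transverse K\"ahler metric to have some negative Ricci curvature. In Setup \ref{setup}, let $\nu_\chi$ be the smallest non-negative function such that $\Ric\chi\ge-\nu_\chi\,\chi$. It is continuous and basic.

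\begin{prop}\label{prop:ricci}
In Setup \ref{setup}, let $\eta$ be a smooth closed real basic $(1,1)$-form such that $c_1(K_\sF)-[\eta]$ is big. Then
$$q\int_X\eta\wedge\chi^{q-1}\wedge\omega^r\le r\int_X\nu_\chi\,\chi^q\wedge\omega^r.$$
\end{prop}

\begin{proof}
Suppose that the inequality fails. Then there is a smooth basic function $\nu\ge\nu_\chi$ such that $\tr_\chi\eta-r\nu$ has mean value $\tau>0$ with respect to $\chi^q\wedge\omega^r$. By Theorem \ref{thm:EKA} (1), after adding to $\eta$ the $dd^c$ of a basic function, we may assume that
\begin{equation}\label{eq:tau}
\tr_\chi\eta-r\nu_\chi\ge\tau\quad\text{on } X.
\end{equation}

\medskip
\noindent\textit{Step 1. Choice of metrics.}
Fix a smooth metric $g_0$ on $K_\sF$, and write its curvature as $\eta+\theta_0$. By Theorem \ref{thm:DP} (1), there exist $\ep>0$, a dense Zariski open set $U\subseteq X$, and a quasi-psh function $\phi\le-1$ with $\theta_0+dd^c\phi\ge2\ep\omega$, such that $\phi$ is smooth on $U$ and tends to $-\infty$ along $X\setminus U$. Set $\phi':=\phi-a\log(-\phi)$. For small $a>0$, we have on $U$
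$$\sigma:=\theta_0+dd^c\phi'\ge\ep\omega+\frac{ai}{2\pi}\,\frac{\partial\phi\wedge\db\phi}{\phi^2}.$$
The exhaustion function $\log(-\phi)$ has bounded gradient for $\sigma$, so $\sigma$ is a complete K\"ahler metric on $U$. The same is true of
$$\sigma_t:=\sigma+t\chi,\qquad t>0.$$
Since $\sigma_t$ is the restriction of a closed positive current on a compact K\"ahler manifold, it has finite volume by \cite[Proposition 1.6]{BEGZ10}.

For $0\le j\le r$, set $\sE_j:=K_\sF^{-1}\otimes \mathrm S^j\sN^*$. Equip $\sE_j|_U$ with the metric induced by $g_0^{-1}e^{\phi'}$ and $\chi$. This metric is bounded from above by a smooth metric on $X$. Its curvature is
$$c(\sE_j)=-\sigma\otimes\mathrm{Id}+B,\qquad B:=-\eta\otimes\mathrm{Id}+c(\mathrm S^j\sN^*).$$
The form $B$ is smooth on $X$ and involves only transverse differentials. By \eqref{eq:tau},
\begin{equation}\label{eq:trace}
-\tr_\chi B\ge(\tr_\chi\eta-j\nu_\chi)\,\mathrm{Id}\ge\tau\,\mathrm{Id}.
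\end{equation}

\medskip
\noindent\textit{Step 2. The curvature operator.}
Let $\Lambda$ be the adjoint of the wedge product with $\sigma_t$. We claim that, for $t$ large,
\begin{equation}\label{eq:positive}
[c(\sE_j),\Lambda]\ge\frac\tau t\,\mathrm{Id}
\end{equation}
on $\sE_j$-valued forms of total degree $r$, at every point of $U$.

At a given point, choose coordinates such that
$$\sigma_t=i\sum_{k=1}^n dz_k\wedge d\bar z_k\qquad\text{and}\qquad t\chi=i\sum_{k>r}\mu_k\,dz_k\wedge d\bar z_k.$$
Then $0<\mu_k<1$, and $\sN^*$ is spanned by the $dz_k$ with $k>r$. The eigenvalues of $\sigma$ are $1$ for $k\le r$, and $1-\mu_k$ for $k>r$.

Consider a monomial $dz_I\wedge d\bar z_J$ with $|I|+|J|=r$. Let $n_k\in\{0,1,2\}$ be the number of occurrences of $k$ in $I$ and $J$, and call $d:=\sum_{k>r}n_k$ its transverse degree. Since $\sum_kn_k=r$, we have $\sum_{k\le r}(1-n_k)=d$. Hence $[-\sigma,\Lambda]$ multiplies the monomial by
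\begin{equation}\label{eq:eigenvalue}
\sum_{k\le r}(1-n_k)+\sum_{k>r}(1-\mu_k)(1-n_k)=\sum_{k>r}\big(1-\mu_k+n_k\mu_k\big).
\end{equation}

Next, write
$$B=\frac it\sum_{k,l>r}\sqrt{\mu_k\mu_l}\;b_{kl}\,dz_k\wedge d\bar z_l.$$
The endomorphisms $b_{kl}$ are the coefficients of $B$ in a $\chi$-orthonormal frame. So their norms are bounded by a constant $C_0$ independent of $t$ and of the point. The operator $[B,\Lambda]$ preserves the transverse degree. Its norm is at most $C_1/t$, with $C_1$ again independent of $t$ and of the point.

If $d\ge1$, then \eqref{eq:eigenvalue} is at least $1$, and so $[c(\sE_j),\Lambda]\ge1-C_1/t$. If $d=0$, then $[B,\Lambda]=-\frac1t\sum_{k>r}\mu_kb_{kk}$. Using \eqref{eq:trace}, we get in this case
$$[c(\sE_j),\Lambda]=\sum_{k>r}(1-\mu_k)\Big(\mathrm{Id}+\frac{b_{kk}}t\Big)-\frac1t\tr_\chi B\ \ge\ \frac\tau t\,\mathrm{Id}$$
as soon as $t\ge C_0$. Thus \eqref{eq:positive} holds for $t\ge\max(C_0,C_1+\tau)$. We fix such a $t$, valid for all $j$.

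Since $\sigma_t$ is complete, the Bochner--Kodaira--Nakano inequality now gives the following (see \cite[Chapter VIII, Section 4]{Dem12}).
\begin{itemize}
\item[$(*)$] Let $u$ be a $\db$-closed $L^2$ form of type $(r-j,j)$ on $U$ with values in $\sE_j$. If $j\ge1$, then $u=\db v$ for some $L^2$ form $v$. If $j=0$, then $u=0$.
\end{itemize}

\medskip
\noindent\textit{Step 3. The Koszul resolution.}
Set $\sC_j:=\Omega_X^{r-j}\otimes\sE_j$. The exact sequence $0\to\sN^*\to\Omega^1_X\to\sF^*\to0$ gives a Koszul resolution of $\wedge^r\sF^*=K_\sF$. Twisting it by $K_\sF^{-1}$, we obtain an exact sequence of vector bundles
$$0\to\sC_r\xrightarrow{\ \delta\ }\sC_{r-1}\xrightarrow{\ \delta\ }\cdots\xrightarrow{\ \delta\ }\sC_0\xrightarrow{\ \delta\ }\sO_X\to0.$$
The maps $\sC_j\to\sC_{j-1}$ are bounded on $U$ for our metrics, because $\sigma_t\ge t\chi$.

The sequence splits smoothly. So we can find, one after the other, smooth $(0,j)$-forms $u_j$ on $X$ with values in $\sC_j$ such that
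$$\delta u_0=1,\qquad \db u_j=\delta u_{j+1}\ \ (0\le j<r),\qquad\db u_r=0.$$
View $u_j$ as an $\sE_j$-valued form of type $(r-j,j)$. Its pointwise norm on $U$ is bounded, since $\sigma_t\ge\ep\omega$ and the metric of $\sE_j$ is bounded from above. As the volume is finite, $u_j$ is $L^2$.

Set $v_{r+1}:=0$. We construct by descending induction $L^2$ forms $v_r,\dots,v_1$ on $U$ with
$$\db v_j=u_j-\delta v_{j+1}.$$
The right-hand side is $L^2$. It is $\db$-closed for $j=r$, and for $j<r$ we have
$$\db(u_j-\delta v_{j+1})=\delta u_{j+1}-\delta(u_{j+1}-\delta v_{j+2})=0.$$
Thus $v_j$ exists by $(*)$. The same computation for $j=0$, together with $(*)$, gives $u_0=\delta v_1$. Then $1=\delta u_0=\delta\delta v_1=0$ on $U$, which is absurd.
\end{proof}

\section{The Arakelov inequality}\label{sec:arakelov}

We now apply Proposition \ref{prop:ricci} to metrics with prescribed Ricci curvature. We need a uniform estimate, which is proved as in \cite{Blo05}.

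\begin{lemma}\label{lemma:uniform}
In Setup \ref{setup}, let $A>0$. The smooth basic $\chi$-psh functions $\phi$ with $\sup\phi=0$ and $(\chi+dd^c\phi)^q\le A\chi^q$ are uniformly bounded.
\end{lemma}

\begin{proof}
The local estimate of \cite{Blo05} reads as follows. Let $u<0$ be a smooth psh function on a bounded domain in $\mathbb C^q$, and suppose that $\{u<\inf u+a\}$ is non-empty and relatively compact. Then $\|u\|_{L^\infty}$ is bounded in terms of $q$, $a$, the diameter of the domain, $\|u\|_{L^1}$, and $\sup\det(u_{k\bar l})$.

Our functions $\phi$ are $C\omega$-psh for a fixed $C$, so they are bounded in $L^1(X)$. Let $x\in U_i'$ be a point where $\phi$ is minimal. On a ball of fixed small radius centered at $p_i(x)$, the form $\chi$ has a bounded potential $g\ge0$ that vanishes at the center and is at least $a>0$ near the boundary. The constants can be chosen independently of $x$. The lemma follows from the local estimate applied to $u=\phi+g-\sup g-1$.
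\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arakelov}]
Both sides of the inequality are continuous in $\theta$ and $P$. By Corollary \ref{cor:basic} (2), we may therefore assume that $\theta$ contains a smooth semipositive basic form $\theta_0$, and that $P=[\chi]$ for a transverse K\"ahler form $\chi$. We use this $\chi$ in Setup \ref{setup}.

Set $\beta_0:=\theta_0-\Ric\chi$. By Corollary \ref{cor:basic} (1), there is a basic $\beta_0$-psh function $\psi\le0$. Let $\psi_\ep$ and $\lambda_\ep$ be given by Lemma \ref{lemma:smoothing}, and set $\beta_\ep:=\beta_0+dd^c\psi_\ep$. By Theorem \ref{thm:EKA} (2), there are transverse K\"ahler forms $\chi_\ep=\chi+dd^c\phi_\ep$ with
$$\chi_\ep^q=c_\ep\,e^{\psi_\ep}\chi^q\qquad\text{and}\qquad\sup\phi_\ep=0.$$
Integrating against $\omega^r$ and using dominated convergence, we see that $c_\ep$ has a finite limit. By Lemma \ref{lemma:uniform}, the $\phi_\ep$ are uniformly bounded.

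We have
$$-\Ric\chi_\ep=\beta_\ep-\theta_0\le\beta_\ep+\lambda_\ep\chi,$$
and the last form is semipositive. Hence $\nu_{\chi_\ep}\le\tr_{\chi_\ep}(\beta_\ep+\lambda_\ep\chi)$. Proposition \ref{prop:ricci} applied to $\chi_\ep$ gives
$$\la\eta P^{q-1}\ra\le r\,\la(\kappa+\theta)P^{q-1}\ra+r\int_X\lambda_\ep\,m_\ep,\qquad m_\ep:=\chi\wedge\chi_\ep^{q-1}\wedge\omega^r.$$
It remains to show that the last integral tends to $0$.

Choose $C>0$ such that $\psi$ is $C\omega$-psh. If $S$ is a product of $n-1$ forms among $\chi$, $\chi_\ep$ and $\omega$, then
$$\int_X(-\psi)\,dd^c\phi_\ep\wedge S=\int_X(-\phi_\ep)\,dd^c\psi\wedge S\le\int_X(-\phi_\ep)(C\omega+dd^c\psi)\wedge S\le C\|\phi_\ep\|_{L^\infty}\int_X\omega\wedge S.$$
Replacing the factors $\chi_\ep$ of $m_\ep$ by $\chi$ one at a time, we obtain $\int_X(-\psi)\,m_\ep\le C'$ with $C'$ independent of $\ep$. Thus $m_\ep(\{\psi<-M\})\le C'/M$, while the total mass of $m_\ep$ is $\la P^q\ra$. By Lemma \ref{lemma:smoothing} (3),
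$$\limsup_{\ep\to0}\int_X\lambda_\ep\,m_\ep\le\frac{C'}M\,\sup_\ep\|\lambda_\ep\|_{L^\infty}.$$
Since $M$ is arbitrary, the theorem follows.
\end{proof}

\section{Zariski decompositions of basic classes}\label{sec:zariski}

In this section we work in Setup \ref{setup}, and we assume that $X$ is projective. Since products of $q+1$ basic classes vanish, a basic class $\alpha$ satisfies
\begin{equation}\label{eq:expansion}
(\alpha+\ep[\omega])^n=\binom nr\ep^r\la\alpha^q\ra+O(\ep^{r+1}),
\end{equation}
locally uniformly in $\alpha$. We set
$$v(\alpha):=\liminf_{\ep\downarrow0}\ \frac{\vol(\alpha+\ep[\omega])}{\binom nr\ep^r}.$$
If $v(\alpha)>0$, then $\alpha$ is pseudo-effective.

\begin{lemma}\label{lemma:morse}
If $\alpha$ and $\gamma$ are nef basic classes, then $v(\alpha-\gamma)\ge\la\alpha^q\ra-q\la\alpha^{q-1}\gamma\ra$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:morse} to $\alpha+\ep[\omega]$ and $\gamma$, and expand in $\ep$ using $n\binom{n-1}r=q\binom nr$.
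\end{proof}

\begin{prop}\label{prop:zariski}
Suppose that every irreducible invariant subvariety of codimension at least $2$ is a leaf. Let $\beta$ be a pseudo-effective basic class, and set $P:=Z(\beta)$. Then $P$ is basic and nef, and $\la\beta P^{q-1}\ra=\la P^q\ra$.
\end{prop}

\begin{proof}
\noindent\textit{Step 1. The class $P$ is basic and nef.}
Let $C$ be as in Lemma \ref{lemma:envelope}, and choose $C'$ with $C\chi\le C'\omega$. For every pseudo-effective basic class $\alpha$ and every prime divisor $D$, we then have
\begin{equation}\label{eq:multiplicities}
m_D(\alpha+\ep[\omega])\ge m_D(\alpha+C\ep h)\ge m_D(\alpha+C'\ep[\omega]).
\end{equation}
In particular, $\sigma_D(\alpha)=\sup_{\ep>0}m_D(\alpha+\ep h)$. By Corollary \ref{cor:basic} (1), the class $\alpha+\ep h$ contains a current with minimal singularities that has basic local potentials. Its Lelong level sets are invariant, and so are their irreducible components.

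Taking $\alpha=\beta$, we see that the components of $N(\beta)$ are invariant. By Lemma \ref{lemma:divisor}, $P$ is basic. Now take $\alpha=P$. Since $\sigma_D(P)=0$ for all $D$, the Lelong level sets above have codimension at least $2$. So their components are leaves, on which every basic class is zero. By Theorem \ref{thm:DP} (2), $P+\ep h$ is nef for every $\ep>0$. Hence $P$ is nef.

\medskip
\noindent\textit{Step 2. We have $v(\beta)\le\la P^q\ra$.}
Set $N_\ep:=N(\beta+C\ep h)$ and $P_\ep:=Z(\beta+C\ep h)$. By Step 1, $P_\ep$ is basic and nef. We have
$$N(\beta+C'\ep[\omega])\le N_\ep\le N(\beta),$$
so $N_\ep\to N(\beta)$ and $P_\ep\to P$ as $\ep\to0$. By \eqref{eq:multiplicities}, every closed positive current in $\beta+\ep[\omega]$ dominates the current of integration on $N_\ep$. Therefore
$$\vol(\beta+\ep[\omega])=\vol(\beta+\ep[\omega]-[N_\ep])\le\vol(P_\ep+\ep[\omega])=(P_\ep+\ep[\omega])^n.$$
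The claim follows from \eqref{eq:expansion}.

\medskip
\noindent\textit{Step 3. Orthogonality.}
The class $e:=[N(\beta)]$ is basic, so $e+ah$ is nef for some $a>0$. For $0<s\le1$, the class $\beta-(P+se)$ is pseudo-effective. Applying Lemma \ref{lemma:morse} to $P+s(e+ah)$ and $sah$, we get
$$\la P^q\ra\ge v(\beta)\ge v(P+se)\ge\la P^q\ra+qs\,\la eP^{q-1}\ra+O(s^2).$$
Hence $\la eP^{q-1}\ra\le0$. The opposite inequality holds because $P$ is nef and $N(\beta)$ is effective.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:equivariant}}\label{sec:proof}

Suppose that $K_X$ or $K_\sF$ is big, in Setup \ref{setup}. Since $c_1(K_X)=c_1(K_\sF)+\kappa$, there exist $c\in\{0,1\}$ and a rational number $\delta>0$ such that
\begin{equation}\label{eq:eta}
c_1(K_\sF)-\eta\ \text{ is big, where }\ \eta:=\delta h-c\kappa.
\end{equation}
We set $s:=\dfrac{\delta}{2q(r+1)}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
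Suppose that $\det\sN$ is nef. Theorem \ref{thm:arakelov} with $\theta=-\kappa$ and $P=h$ gives $\la\eta h^{q-1}\ra\le0$. On the other hand, $\la\eta h^{q-1}\ra\ge\delta\la h^q\ra>0$. This contradiction proves (1).

\medskip
We turn to (3). An invariant subvariety has dimension at least $r$, and an irreducible one of dimension $r$ is a leaf. So the assumption on invariant subvarieties holds when $q\le2$.

Let $t_0$ be the smallest real number such that $\beta_t:=\kappa+th$ is pseudo-effective for $t=t_0$. We must show that $t_0<0$. Suppose that $t_0\ge0$, and choose $t$ with $t_0<t<t_0+s$. Set $P:=Z(\beta_t)$. Then $P$ is basic and nef, and $\la\beta_tP^{q-1}\ra=\la P^q\ra$. This is Proposition \ref{prop:zariski} under the assumption on invariant subvarieties. If instead $\kappa$ is nef, it holds because $P=\beta_t$.

The class
$$P-(t-t_0)h=Z(\beta_{t_0})+[N(\beta_{t_0})-N(\beta_t)]$$
is pseudo-effective. Since $P$ and $h$ are nef, we get $\la P^q\ra\ge(t-t_0)^q\la h^q\ra>0$. We have $\eta=(\delta+ct)h-c\beta_t$, so Theorem \ref{thm:arakelov} with $\theta=th$ gives
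$$\delta\,\la hP^{q-1}\ra\le(r+c)\la\beta_tP^{q-1}\ra\le(r+1)\la P^q\ra.$$
By Lemma \ref{lemma:morse}, $v(P-sh)\ge\frac12\la P^q\ra>0$. Thus $P-sh$ is pseudo-effective, and so is $\beta_{t-s}$. This contradicts $t-s<t_0$, and proves (3).

\medskip
Finally, suppose that every leaf is Zariski dense. Then $X$ is the only non-empty invariant subvariety. By (3), the class $\kappa-\ep h$ is pseudo-effective for some $\ep>0$. By Corollary \ref{cor:basic} (1), it contains a closed positive current whose Lelong level sets are invariant, and hence empty. So $\kappa-\ep h$ is nef by Theorem \ref{thm:DP} (2). By Corollary \ref{cor:basic} (2), there is a smooth basic function $u$ such that $-\Ric\chi+dd^cu$ is a transverse K\"ahler form. Theorem \ref{thm:EKA} (2) gives a transverse K\"ahler form $\chi'$ with $\Ric\chi'=\Ric\chi-dd^cu$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equivariant}]
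After a finite \'etale cover of $X$, we may assume that the closure $G$ of the image of $\rho$ is a connected compact Lie group. Let $A$ be an ample divisor on $Y$. A $G$-invariant K\"ahler form in $c_1(A)$ pulls back to a transverse K\"ahler form $\chi$ for $\sF$. Here $q=\dim Y$. Let $c$, $\delta$ and $s$ be as at the beginning of this section.

Suppose that $K_Y$ is not big. Let $t_0\ge0$ be the smallest number such that $K_Y+t_0A$ is pseudo-effective, and choose a rational number $t$ with $t_0<t<t_0+s$. By \cite{BCHM10}, a $(K_Y+tA)$-minimal model program with scaling ends with a minimal model $Y\dashrightarrow Y_t$. Its steps are equivariant for the connected algebraic group $\Aut^0(Y)$, which contains $G$. Let $\mu\colon Y'\to Y$ be an equivariant projective resolution of this map. Let $P$ be the pull-back to $Y'$ of the transform of $K_Y+tA$ on $Y_t$. Then $P$ is nef and big. The divisors
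$$\mu^*(K_Y+tA)-P\qquad\text{and}\qquad K_{Y'}+t\mu^*A-P$$
are effective and exceptional over $Y_t$. Hence
\begin{equation}\label{eq:orthogonal}
\mu^*(K_Y+tA)\cdot P^{q-1}=(K_{Y'}+t\mu^*A)\cdot P^{q-1}=P^q>0.
\end{equation}

Set $X':=(\widetilde X\times_YY')/\pi_1(X)$. This is a compact manifold, and $X'\to X$ is a modification. The sum of the pull-backs of $\omega$ and of a $G$-invariant K\"ahler form on $Y'$ is a K\"ahler form $\omega'$ on $X'$. The submersion to $Y'$ defines a K\"ahler foliation $\sF'$ on $X'$, and $K_{\sF'}$ is the pull-back of $K_\sF$.

The cohomology of $Y'$ is computed by $G$-invariant forms. Pulling these back gives a ring homomorphism
$$\iota\colon H^*(Y',\mathbb R)\to H^*(X',\mathbb R).$$
It sends $(1,1)$-classes to basic classes, and $c_1(K_{Y'})$ to the first Chern class of the conormal bundle of $\sF'$. Averaging over $G$ shows that it preserves nefness and pseudo-effectivity. On the one-dimensional space $H^{2q}(Y',\mathbb R)$, the linear form $\alpha\mapsto\iota(\alpha)\cdot[\omega']^r$ is a positive multiple of integration over $Y'$.

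By \eqref{eq:eta}, the class $c_1(K_{\sF'})-\iota\mu^*(\delta A-cK_Y)$ is big. Apply Theorem \ref{thm:arakelov} to $\sF'$ and to the nef classes $\iota(t\mu^*A)$ and $\iota(P)$. We obtain
$$\mu^*(\delta A-cK_Y)\cdot P^{q-1}\le r\,(K_{Y'}+t\mu^*A)\cdot P^{q-1}.$$
By \eqref{eq:orthogonal}, this gives $\delta\,\mu^*A\cdot P^{q-1}\le(r+1)P^q$, and hence $P^q>qs\,\mu^*A\cdot P^{q-1}$. By Siu's criterion \cite[Theorem 2.2.15]{Laz04}, $P-s\mu^*A$ is big. Then $K_Y+(t-s)A$ is big, contradicting $t-s<t_0$.

Thus $Y$ is of general type, and in particular $\Aut(Y)$ is finite.
\end{proof}

\begin{rem}\label{rem:general}
The additional assumptions in Theorem \ref{thm:main} (3) and Theorem \ref{thm:equivariant} serve only to produce a Zariski decomposition of $\kappa+th$ with nef positive part, possibly on a modification. A minimal model program for the spaces of leaves of K\"ahler foliations would provide one in general. We do not know that such a program exists.
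\end{rem}

\begin{rem}\label{rem:sharp}
The transverse metric cannot be omitted. Let $X$ be a smooth ample divisor in an abelian fourfold equipped with a holomorphic symplectic form. The kernel of the restricted form is a regular foliation $\sF$ of codimension $2$, the characteristic foliation (see \cite{HV10}). Its normal bundle is symplectic, so $\det\sN\cong\sO_X$, while $K_\sF\cong K_X$ is ample. Thus conclusions (1) and (3) of Theorem \ref{thm:main} fail for $\sF$.

Similarly, Theorem \ref{thm:equivariant} fails if the image of $\rho$ is not relatively compact. Take for $X$ a product of two curves of genus at least $2$, and for $f$ the projection of the bidisc onto a disc in $\mathbb P^1$.
\end{rem}

\end{document}
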